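# Fixed points and Brauer quotients of extended tensor products without freeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boltje and McHugh computed the fixed points of an extended tensor product of sets, and the Brauer quotient of an extended tensor product of $p$-permutation modules. Their formulas require a freeness hypothesis on stabilizers or vertices and are false without it. We remove the hypothesis in both cases. In general their isomorphism becomes a natural finite split exact sequence with terms of the same form, and there is also a decomposition without cancellation. The module results allow one factor to have nontrivial sources. As a consequence, the Boltje–McHugh square for a $p$-permutation equivalence commutes on all modules.

## 1. Introduction

Groups and sets are finite, $F$ is a field of characteristic $p>0$, and modules are finite-dimensional. If a group $L$ acts on a set or module $W$, then $L\backslash W$ denotes the orbit set or the module of coinvariants. We write $[L\backslash W]$ for a set of orbit representatives. "Split exact" means contractible. The Brauer quotient of a module $M$ at a $p$-group $P$ is
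$$M(P)=M^P\Big/\sum_{R<P}\operatorname{tr}_R^P M^R .$$

### 1.1 Notation

Fix $X\le G\times H$ and $Y\le H\times K$, and put
$$\Gamma=\{(g,h,k):(g,h)\in X,\ (h,k)\in Y\}.$$
Let $\alpha:\Gamma\to X$, $\beta:\Gamma\to Y$ and $\pi:\Gamma\to G\times K$ be the projections, and put $X*Y=\pi(\Gamma)$. For $X'\le X$ and $Y'\le Y$ let
$$k(X',Y')=\{h\in H:(1,h)\in X',\ (h,1)\in Y'\}.$$
We identify $L=\ker\pi$ with $k(X,Y)$.

The group $\Gamma$ acts on $X$-sets and $FX$-modules through $\alpha$, and on $Y$-sets and $FY$-modules through $\beta$. The *extended tensor products* [Bou, Bol, BM] are
$$U\hat\otimes_{X,Y}V=L\backslash(U\times V),\qquad M\hat\otimes_{X,Y}N=L\backslash(M\otimes_FN),$$
with the action of $X*Y\cong\Gamma/L$. We often omit the subscripts $X,Y$. For $X=G\times H$ and $Y=H\times K$ these are the usual tensor products of bisets and bimodules over $H$.

Fix $Z\le X*Y$, and put
$$E=\pi^{-1}(Z),\qquad \bar T=N_{X*Y}(Z),\qquad T=\pi^{-1}(\bar T)=N_\Gamma(E).$$
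An *$n$-chain* is a sequence $\sigma=(S_0<\dots<S_n)$ of subgroups of $E$. A single subgroup is regarded as a $0$-chain. Put
$$X(\sigma)=\alpha(S_n),\quad Y(\sigma)=\beta(S_n),\quad \tilde X(\sigma)=\bigcap_iN_X(\alpha S_i),\quad \tilde Y(\sigma)=\bigcap_iN_Y(\beta S_i),$$
$$T_\sigma=\bigcap_iN_T(S_i),\qquad L_\sigma=L\cap T_\sigma,\qquad \bar T_\sigma=\pi(T_\sigma)\le\tilde X(\sigma)*\tilde Y(\sigma).$$
Define
$$D_\sigma(U,V)=\operatorname{Ind}_{\bar T_\sigma}^{\bar T}\operatorname{Res}_{\bar T_\sigma}\Bigl(U^{X(\sigma)}\ \hat\otimes_{\tilde X(\sigma),\tilde Y(\sigma)}\ V^{Y(\sigma)}\Bigr)$$
and, if the $S_i$ are $p$-groups,
$$C_\sigma(M,N)=\operatorname{Ind}_{\bar T_\sigma}^{\bar T}\operatorname{Res}_{\bar T_\sigma}\Bigl(M(X(\sigma))\ \hat\otimes_{\tilde X(\sigma),\tilde Y(\sigma)}\ N(Y(\sigma))\Bigr).$$

### 1.2 Previous results

Let $\Omega$ be the set of complements to $L$ in $E$. They are the graphs of the homomorphisms $\omega:Z\to H$ used in [BM]. The strongest previous formulas known to me are the following two, due to Boltje and McHugh.

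* [BM, Theorem 1.1]. If $k(X_u,Y_v)=1$ for all $u\in U$ and $v\in V$, then there is a natural isomorphism
$$\bigsqcup_{S\in[T\backslash\Omega]}D_S(U,V)\ \xrightarrow{\sim}\ (U\hat\otimes V)^Z.\tag{1}$$
* [BM, Theorem 6.4]. Let $Z$ be a $p$-group and let $M,N$ be $p$-permutation modules. If $k(P,Q)=1$ for all vertices $P$ of indecomposable summands of $M$ and $Q$ of indecomposable summands of $N$, then there is a natural isomorphism
$$\bigoplus_{S\in[T\backslash\Omega]}C_S(M,N)\ \xrightarrow{\sim}\ (M\hat\otimes N)(Z).\tag{2}$$

These generalize results of Boltje–Danz [BD1, Theorems 2.3 and 3.3] and Boltje–Perepelitsky [BP, Corollary 7.4(b)].

Without freeness, the available results are of a different kind. There are Mackey formulas for products of induced objects [Bou, Bol]. There is a rational formula for the number of fixed points of a product of bisets [BD2]. There are also deflation formulas for idempotents of Grothendieck rings with coefficients in characteristic zero (see [BY, §4]). These do not describe the functors on the right of (1) and (2).

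### 1.3 New results

For $X'\le X$ and $Y'\le Y$ put
$$E[X',Y']=\{e\in E:\alpha(e)\in X',\ \beta(e)\in Y'\}.$$
Call subgroups of this form *closed*. A *link* is a closed subgroup $S$ with $\pi(S)=Z$. Unlike a complement, a link may meet $L$ nontrivially.

Let $D_n$ be the disjoint union of the $D_\sigma(U,V)$, with $\sigma$ running over representatives of the $T$-orbits of $n$-chains of links. We show in §2 that $D_n$ is the set of $L$-orbits $[\sigma;u,v]$ of triples consisting of an $n$-chain of links $\sigma$, a point $u\in U^{X(\sigma)}$ and a point $v\in V^{Y(\sigma)}$. Let $\partial_i\sigma$ be $\sigma$ with $S_i$ deleted. There are $\bar T$-maps, natural in $U$ and $V$,
$$\partial_i:D_n\to D_{n-1},\quad[\sigma;u,v]\mapsto[\partial_i\sigma;u,v],$$
$$\eta:D_0\to(U\hat\otimes V)^Z,\quad[S;u,v]\mapsto u\otimes v.$$

**Theorem A.** *Let $U$ be any $X$-set, $V$ any $Y$-set, and $Z$ any subgroup of $X*Y$.*

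(a) *The diagram $D_1\rightrightarrows D_0\xrightarrow{\eta}(U\hat\otimes V)^Z$ is a coequalizer of $\bar T$-sets.*

(b) *With $d=\sum_i(-1)^i\partial_i$, the sequence of $\mathbb Z\bar T$-modules*
$$\cdots\to\mathbb ZD_2\xrightarrow{d}\mathbb ZD_1\xrightarrow{d}\mathbb ZD_0\xrightarrow{\eta}\mathbb Z[(U\hat\otimes V)^Z]\to0$$
*is split exact. Moreover $[(U\hat\otimes V)^Z]=\sum_{n\ge0}(-1)^n[D_n]$ in the Burnside ring of $\bar T$.*

(c) *The map $\eta$ restricts to an isomorphism of $\bar T$-sets*
$$\bigsqcup_{S}\operatorname{Ind}_{\bar T_S}^{\bar T}\Bigl\{u\otimes v\in U^{X(S)}\hat\otimes_{\tilde X(S),\tilde Y(S)}V^{Y(S)}:\ k(X_u,Y_v)=S\cap L\Bigr\}\ \xrightarrow{\sim}\ (U\hat\otimes V)^Z,$$
*where $S$ runs over the links up to $T$-conjugacy.*

Theorem A is elementary once links are introduced. The module case does not follow by linearizing it. The inclusions $U^{P'}\subseteq U^P$, for $P<P'$, do not come from natural maps $M(P')\to M(P)$, and the condition in (c) depends on a basis.

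Now let $Z$ be a $p$-group. A *$p$-link* is a link that is a $p$-group. A chain $S_0<\dots<S_n$ of $p$-links is *normal* if $S_i\trianglelefteq S_n$ for all $i$. Let $C_n=C_n(M,N)$ be the direct sum of the $C_\sigma(M,N)$, with $\sigma$ running over representatives of the $T$-orbits of normal $n$-chains.

Call $(M,N)$ *admissible* if $M$ is a $p$-permutation module and the following holds: for every vertex $P$ of an indecomposable summand of $M$, and every vertex–source pair $(Q,N_0)$ of an indecomposable summand of $N$, the subgroup $k(P,Q)\times1$ of $Q$ acts trivially on $N_0$. There are two main cases.

* **Every pair of $p$-permutation modules is admissible.**
* If $M$ is a $p$-permutation module and all the groups $k(P,Q)$ are trivial, the pair is admissible whatever the sources of $N$ are. In particular, if $M$ has twisted diagonal vertices, then $N$ can be any module.

**Theorem B.** *For all modules $M$ and $N$ there is a finite complex of $F\bar T$-modules, natural in $M$ and $N$,*
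$$\cdots\to C_2(M,N)\xrightarrow{d}C_1(M,N)\xrightarrow{d}C_0(M,N)\xrightarrow{\eta}(M\hat\otimes N)(Z)\to0,$$
*with maps given by (6) below. It is split exact whenever $(M,N)$ is admissible. In that case*
$$(M\hat\otimes N)(Z)\oplus C_1\oplus C_3\oplus\cdots\ \cong\ C_0\oplus C_2\oplus\cdots .$$

For a $p$-link $S$, the group $T_S$ acts on $M(X(S))\otimes_FN(Y(S))$, with $S$ acting trivially. Put
$$\nu_S=\sum_{l\in L_S/(S\cap L)}l,\qquad \Psi_S(M,N)=\nu_S\cdot\bigl(M(X(S))\otimes_FN(Y(S))\bigr).$$
The operator $\nu_S$ commutes with $T_S$, and $l\nu_S=\nu_Sl=\nu_S$ for $l\in L_S$. So $\Psi_S$ is an $F\bar T_S$-module.

**Theorem C.** *If $(M,N)$ is admissible, then*
$$(M\hat\otimes N)(Z)\ \cong\ \bigoplus_S\operatorname{Ind}_{\bar T_S}^{\bar T}\Psi_S(M,N),$$
*where $S$ runs over the $p$-links up to $T$-conjugacy. More precisely, $(M\hat\otimes N)(Z)$ has a natural finite filtration $\Phi^0\supseteq\Phi^1\supseteq\cdots$ by direct summands, and $\Phi^j/\Phi^{j+1}$ is naturally isomorphic to the sum of the terms with $|S\cap L|=p^j$.*

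Under the hypotheses of [BM], all terms of positive degree in Theorems A and B vanish, and we recover (1) and (2); see Remarks 3.1 and 4.4. In §6 we strengthen [BM, Theorem 6.6] on block equivalences (Theorem D). In §7 we show that the isomorphism in Theorem C cannot be made natural, and that neither condition in the definition of admissibility can be dropped.

**Ideas from elsewhere.** The description of $\hat\otimes$ as a biset operation is in [Bol]. Split exact sequences indexed by chains of $p$-subgroups go back to Webb [We]. The pairing of normal chains in Lemma 4.3 is modelled on arguments of Knörr–Robinson [KR] and Bux [Bux]. The operator $\nu_S$ is suggested by the computation of multiplicities of Scott modules in [Br].

## 2. Links

**Lemma 2.1.**

(a) *We have $E[X',Y']\cap L=k(X',Y')$. A subgroup $S\le E$ is closed if and only if $S=E[\alpha S,\beta S]$. Intersections and $T$-conjugates of closed subgroups are closed.*

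(b) *If $\sigma$ is a chain of links, then $E\cap T_\sigma=E[\tilde X(\sigma),\tilde Y(\sigma)]$. In particular this group is closed, and $L_\sigma=k(\tilde X(\sigma),\tilde Y(\sigma))$.*

(c) *If $S\le S'\le E$ and $\pi(S)=Z$, then $S'=S(S'\cap L)$ and $[S':S]=[S'\cap L:S\cap L]$.*

(d) *The stabilizers of $w=(u,v)\in U\times V$ are $E_w=E[X_u,Y_v]$ and $L_w=k(X_u,Y_v)$. The point $u\otimes v$ is fixed by $Z$ if and only if $E_w$ is a link, and this holds if and only if $E_w$ contains a link.*

*Proof.* (a) The first statement is the definition. If $S=E[X',Y']$, then $S\le E[\alpha S,\beta S]\le E[X',Y']=S$. For the last statement, note that
$$E[X',Y']\cap E[X'',Y'']=E[X'\cap X'',Y'\cap Y''],\qquad {}^tE[X',Y']=E[{}^{\alpha t}X',{}^{\beta t}Y']\quad(t\in T).$$

(b) By (a) and the last formula, $t\in T$ normalizes a closed subgroup $S$ if and only if $\alpha t$ normalizes $\alpha S$ and $\beta t$ normalizes $\beta S$.

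(c) Both $S$ and $S'$ map onto $Z$ under $\pi$, whose kernel is $L$.

(d) The stabilizers are read off from the action. The orbit $Lw$ is fixed by $Z$ if and only if $E=LE_w$, that is, $\pi(E_w)=Z$. Since $E_w$ is closed, the remaining statements follow. ∎

Say that a module $\mathcal M=\bigoplus_{i\in\mathcal I}\mathcal M_i$ is *graded by the $T$-set $\mathcal I$* if $t\mathcal M_i=\mathcal M_{ti}$ for $t\in T$. Then $\mathcal M=\bigoplus_{i\in[T\backslash\mathcal I]}\operatorname{Ind}_{T_i}^T\mathcal M_i$. Applying $F\bar T\otimes_{FT}-$ gives
$$L\backslash\mathcal M\ \cong\bigoplus_{i\in[T\backslash\mathcal I]}\operatorname{Ind}_{\pi(T_i)}^{\bar T}\bigl((L\cap T_i)\backslash\mathcal M_i\bigr).\tag{3}$$
The same formula holds for sets, and for any group with a normal subgroup in place of $L\trianglelefteq T$.

Put $W=U\times V$. Then $W^S=U^{\alpha S}\times V^{\beta S}$ for $S\le E$. So (3) and Lemma 2.1(b) give natural identifications
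$$D_n=L\backslash\{(\sigma,w):\ \sigma\text{ an }n\text{-chain of links},\ w\in W^{S_n}\},\tag{4}$$
$$C_n=L\Big\backslash\bigoplus_{\sigma\text{ normal }n\text{-chain}}M(X(\sigma))\otimes_FN(Y(\sigma)).\tag{5}$$
Here $t\in T$ conjugates $\sigma$ and acts on the two factors by $\alpha t$ and $\beta t$.

## 3. Proof of Theorem A

Let $W_0=\{w\in W:E_w\text{ is a link}\}$. By Lemma 2.1(d), $(U\hat\otimes V)^Z=L\backslash W_0$, and every $w$ occurring in (4) lies in $W_0$.

(c) Let $S\le E_w$ be a link. By Lemma 2.1(c), $L_w=S\cap L$ if and only if $S=E_w$. So the left side of (c) is $L\backslash\{(E_w,w):w\in W_0\}$. The map $\eta$ sends this set bijectively to $L\backslash W_0$.

(a) Clearly $\eta\partial_0=\eta\partial_1$. If $S<E_w$, then $[S;w]$ and $[E_w;w]$ are the two faces of $[S<E_w;w]$. Thus every point of the coequalizer has a representative in the subset considered in (c), and (a) follows.

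(b) Allow the empty chain, in degree $-1$. For $n\ge-1$, let $\tilde D_n$ be the $T$-set of pairs $(\sigma,w)$ with $w\in W_0$ and $\sigma$ an $n$-chain of links contained in $E_w$. For such a pair put
$$s(\sigma,w)=\begin{cases}0&\text{if }\sigma\text{ ends in }E_w,\\ (-1)^{n+1}(\sigma<E_w,\ w)&\text{otherwise.}\end{cases}$$
This is the usual contraction of a cone, so $ds+sd=1$ on $\mathbb Z\tilde D_\bullet$. It is $T$-equivariant because ${}^tE_w=E_{tw}$. Passing to $L$-orbits gives a contraction of the sequence in (b).

Adding or removing $E_w$ is a $T$-equivariant involution of $\bigsqcup_{n\ge-1}\tilde D_n$ that reverses the parity of $n$. Passing to $L$-orbits gives the identity in the Burnside ring. ∎

**Remark 3.1.** Suppose that all $k(X_u,Y_v)$ are trivial. If $\pi(S)=Z$ and $S\le E_w$, then $S=E_w$ by Lemma 2.1(c), so $S$ is both a link and a complement. Hence $D_n=\emptyset$ for $n\ge1$, and $D_0$ has the same nonempty terms as the left side of (1). Theorem A(a) is then (1).

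## 4. Proof of Theorem B

In §§4 and 5, $Z$ is a $p$-group. By transitivity of traces, only maximal subgroups are needed in the definition of a Brauer quotient. These are normal of index $p$. We use two standard facts, valid for arbitrary modules.

**Lemma 4.1.** *Let $P$ be a $p$-group.*

(a) *If $\mathcal M=\bigoplus_i\mathcal M_i$ is graded by a $P$-set $\mathcal I$, then the inclusions induce an isomorphism $\bigoplus_{i\in\mathcal I^P}\mathcal M_i(P)\cong\mathcal M(P)$.*

(b) *If $\rho:P\to\bar P$ is a surjective homomorphism and $\mathcal M$ is an $F\bar P$-module, then $\mathcal M(P)=\mathcal M(\bar P)$ as quotients of $\mathcal M^P=\mathcal M^{\bar P}$.*

*Proof.* (a) The fixed points of the summand belonging to the orbit of $i$ are $\operatorname{tr}_{P_i}^P(\mathcal M_i^{P_i})$. They vanish in the Brauer quotient if $P_i<P$.

(b) Let $R<P$ be maximal. If $\ker\rho\le R$, then $\operatorname{tr}_R^P=\operatorname{tr}_{\rho R}^{\bar P}$, and every maximal subgroup of $\bar P$ arises in this way. Otherwise coset representatives for $P/R$ can be chosen in $\ker\rho$, so $\operatorname{tr}_R^P$ is multiplication by $p$, which is zero. ∎

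### 4.1 The differential

Regard $M$ and $N$ as $F\Gamma$-modules. By Lemma 4.1(b), $M(X(\sigma))=M(S_n)$ and $N(Y(\sigma))=N(S_n)$. By (5), $C_n$ is spanned by the classes $[\sigma;a,b]$, where $\sigma$ is a normal $n$-chain, $a\in M^{S_n}$ and $b\in N^{S_n}$. They satisfy $[{}^l\sigma;la,lb]=[\sigma;a,b]$ for $l\in L$.

Subchains of normal chains are normal. Define
$$d[\sigma;a,b]=\sum_{i=0}^n(-1)^i[\partial_i\sigma;a,b]\quad(n\ge1),\qquad \eta[S;a,b]=\operatorname{Br}_Z(a\otimes b),\tag{6}$$
where $\operatorname{Br}_Z$ is the projection to the Brauer quotient. Note that $a\otimes b\in M\hat\otimes N$ is fixed by $\pi(S)=Z$.

**Lemma 4.2.** *For all modules $M$ and $N$, the formulas (6) define a complex of $F\bar T$-modules, which is an additive functor of each variable.*

*Proof.* Each term in (6) is bilinear in $(a,b)$ and compatible with the action of $T$. So it suffices to show that each term vanishes when $a$ or $b$ is a trace from a maximal subgroup $R$ of $S_n$. By symmetry, let $a=\operatorname{tr}_R^{S_n}a'$ with $a'\in M^R$. The terms with $i<n$ vanish because $\partial_i\sigma$ still ends in $S_n$.

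Let $n\ge1$ and $i=n$. If $S_{n-1}\not\le R$, then $S_n=S_{n-1}R$. Hence $a=\operatorname{tr}_{S_{n-1}\cap R}^{S_{n-1}}a'$, which is zero in $M(S_{n-1})$.

If $S_{n-1}\le R$, Lemma 2.1(c) provides an element $l\in S_n\cap L$ outside $R$. Then $a=\sum_{j=0}^{p-1}l^ja'$. The element $l$ fixes $b$, and it fixes $\partial_n\sigma$ because $\sigma$ is normal. Since $a'\in M^{S_{n-1}}$, we get
$$[\partial_n\sigma;a,b]=\sum_{j=0}^{p-1}[\partial_n\sigma;l^ja',l^jb]=p\,[\partial_n\sigma;a',b]=0.$$

Now let $n=0$. If $S_0\cap L\le R$, then $\pi(R)<Z$ and $a\otimes b=\operatorname{tr}_{\pi(R)}^Z(a'\otimes b)$. Otherwise choose $l\in S_0\cap L$ outside $R$. As above, $a\otimes b=p(a'\otimes b)=0$ in $M\hat\otimes N$.

So the maps are well defined. The identities $d^2=0$ and $\eta d=0$ follow from (6) by the usual cancellation of faces. Functoriality and additivity are clear from (6). ∎

Write $C_\bullet(M,N)$ for this complex, with $C_{-1}=(M\hat\otimes N)(Z)$.

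### 4.2 Normal chains inside a $p$-link

For a $p$-link $P$, let $\Lambda_n(P)$ be the $F$-vector space whose basis is the set of normal $n$-chains of links contained in $P$. We include the empty chain in degree $-1$ and put $d=\sum_i(-1)^i\partial_i$.

**Lemma 4.3.** *The complex $\Lambda_\bullet(P)$ is contractible as a complex of $FN_T(P)$-modules.*

*Proof.* For a chain $\sigma$ in this basis put $P_\sigma=P\cap T_\sigma$, with $P_\emptyset=P$. If $\sigma\neq\emptyset$, then $P_\sigma$ contains the last term $\max\sigma$, by normality. It is closed by Lemma 2.1(a),(b). So $P_\sigma$ is always a link. Call $\sigma$ *full* if it is nonempty and $\max\sigma=P_\sigma$.

If $\sigma$ is not full, then $\sigma^+=(\sigma<P_\sigma)$ is a normal chain with $P_{\sigma^+}=P_\sigma$, so it is full. Conversely, let $\tau=(\sigma<S)$ be full. Then $S\le P_\sigma$ and $N_{P_\sigma}(S)=P_\tau=S$. A proper subgroup of a $p$-group is not self-normalizing, so $S=P_\sigma$. Thus $\sigma$ is not full and $\tau=\sigma^+$. Therefore $\sigma\mapsto\sigma^+$ is a bijection from the non-full $(n-1)$-chains to the full $n$-chains.

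Write $\Lambda_n=\Lambda_n'\oplus\Lambda_n''$, where $\Lambda'_n$ is spanned by the full chains and $\Lambda''_n$ by the others. Both are $FN_T(P)$-submodules. Let $q$ be the projection onto $\Lambda''$, and put
$$\theta=qd:\Lambda'_n\to\Lambda''_{n-1}.$$
Every face $\rho\ne\sigma$ of $\sigma^+$ ends in $P_\sigma$. If such a face is not full, then $P_\rho>P_\sigma$. Hence
$$\theta(\sigma^+)=(-1)^n\sigma+(\text{a combination of chains }\rho\text{ with }|P_\rho|>|P_\sigma|).$$
So $\theta$ has a triangular matrix with diagonal entries $\pm1$, and it is an isomorphism of $FN_T(P)$-modules. It follows that $\Lambda_n=\Lambda_n'\oplus d\Lambda_{n+1}'$.

Put $s=\theta^{-1}q$. For $x\in\Lambda_n'$ we have $sx=0$ and $sdx=x$. For $x=dy$ with $y\in\Lambda'_{n+1}$ we have $dsx=x$ and $sdx=0$. Thus $ds+sd=1$. ∎

### 4.3 Split exactness

Let $(M,N)$ be admissible. Direct sums and direct summands of contractible complexes are contractible. By Lemma 4.2 we may therefore assume that $M$ is indecomposable with vertex $P$, and that $N$ is indecomposable with vertex–source pair $(Q,N_0)$. For the same reason we may then replace them by the following modules, of which they are summands:
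$$M=FU,\quad U=X/P,\qquad N=\operatorname{Ind}_Q^YN_0=\bigoplus_{v\in V}N_v,\quad V=Y/Q.$$
Here $N_{yQ}=y\otimes N_0$. Call a pair obtained in this way *standard*.

The module $M\otimes_FN$ is graded by the $\Gamma$-set $W=U\times V$, with components $\mathcal A_w=u\otimes N_v$ for $w=(u,v)$. Each $X_u$ is a vertex of the original $M$, and each $(Y_v,N_v)$ is a vertex–source pair of the original $N$. This has two consequences.

* The group $E_w$ is a $p$-group, since it embeds in $X_u\times Y_v$.
* The group $L_w=k(X_u,Y_v)$ acts trivially on $\mathcal A_w$, by admissibility.

Let $W_0$ be as in §3. For $w\in W_0$, the space $\mathcal A_w$ is thus a module for $E_w/L_w\cong Z$. Put $\mathcal B_w=\mathcal A_w(Z)$. Every link $S\le E_w$ maps onto $Z$, so Lemma 4.1(b) gives
$$\mathcal A_w^S=\mathcal A_w^{E_w},\qquad \mathcal A_w(S)=\mathcal B_w.\tag{7}$$
Each $t\in T$ induces isomorphisms $\mathcal B_w\to\mathcal B_{tw}$. By Lemma 4.1(a) and (7), for every $p$-link $S$,
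$$M(S)\otimes_FN(S)=\bigoplus_{u\in U^S}\bigoplus_{v\in V^S}u\otimes N_v(S)=\bigoplus_{w\in W^S}\mathcal B_w.\tag{8}$$

The module $M\hat\otimes N$ is graded by $L\backslash W$. Its component at $Lw$ is $L_w\backslash\mathcal A_w=\mathcal A_w$, and for $w\in W_0$ this identification is $Z$-equivariant. Since $(L\backslash W)^Z=L\backslash W_0$, Lemma 4.1(a) gives
$$(M\hat\otimes N)(Z)=\bigoplus_{w\in[L\backslash W_0]}\mathcal B_w=L\Big\backslash\bigoplus_{w\in W_0}\mathcal B_w.\tag{9}$$
Combining (5), (8) and (9), we obtain $\bar T$-equivariant identifications
$$C_n(M,N)=L\Big\backslash\bigoplus_{w\in W_0}\Lambda_n(E_w)\otimes_F\mathcal B_w\qquad(n\ge-1).\tag{10}$$

By (7), an element of $\mathcal B_w$ has a representative $u\otimes b$ with $b\in N_v^{E_w}$, and this one representative serves for every link $S\le E_w$. So under (10), the maps (6) are induced by the maps $d\otimes1$ on $\Lambda_\bullet(E_w)\otimes\mathcal B_w$.

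Before taking $L$-coinvariants, the complex in (10) is
$$\bigoplus_{w\in[T\backslash W_0]}\operatorname{Ind}_{T_w}^T\bigl(\Lambda_\bullet(E_w)\otimes_F\mathcal B_w\bigr).$$
Since $T_w$ normalizes the $p$-link $E_w$, Lemma 4.3 shows that this complex is contractible over $FT$. Its $L$-coinvariants are therefore contractible over $F\bar T$. The last assertion of Theorem B holds for any finite contractible complex. ∎

**Remark 4.4.** By Lemma 4.1(a), a Brauer quotient of any module is nonzero only at subgroups of vertices of its indecomposable summands. So if $\pi(S)=Z$ and $M(X(S))\otimes N(Y(S))\ne0$, then $S\le E[P,Q]$ for some such vertices $P$ and $Q$. Hence $C_n=0$ as soon as $p^n>\max|k(P,Q)|$.

If all the groups $k(P,Q)$ are trivial, then $S=E[P,Q]$ is both a link and a complement, and Theorem B becomes (2). Thus (2) also holds without the assumption that $N$ is a $p$-permutation module.

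**Corollary 4.5.** *Let $M_\bullet$ and $N_\bullet$ be any bounded complexes of $p$-permutation modules. Then $\eta$ induces a homotopy equivalence*
$$\operatorname{Tot}C_{\ge0}(M_\bullet,N_\bullet)\to(M_\bullet\hat\otimes N_\bullet)(Z).$$

*Proof.* The map exists by naturality. Its cone has a finite, degreewise split filtration whose quotients are sums of shifts of the contractible complexes $C_\bullet(M_i,N_j)$. So the cone is contractible. ∎

## 5. Proof of Theorem C

Let $C_0^j$ be the sum of those terms $C_S$ of $C_0$ with $|S\cap L|=p^j$, and put
$$\Phi^j=\eta\Bigl(\bigoplus_{i\ge j}C_0^i\Bigr).$$
By Theorem B, $\Phi^0=(M\hat\otimes N)(Z)$. Each $\nu_S$ factors through the $L_S$-coinvariants. So $\eta$ and the $\nu_S$ induce natural surjections
$$\eta^j:C_0^j\to\Phi^j/\Phi^{j+1},\qquad \nu^j:C_0^j\to\bigoplus_{|S\cap L|=p^j}\operatorname{Ind}_{\bar T_S}^{\bar T}\Psi_S,$$
where $S$ is taken up to $T$-conjugacy.

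It suffices to prove that $\ker\eta^j=\ker\nu^j$ and that the inclusion $\Phi^{j+1}\subseteq\Phi^j$ splits. All these modules are additive functors of $M$ and of $N$, and a retract of a split monomorphism is a split monomorphism. So both assertions pass to direct sums and summands. We may thus assume that $(M,N)$ is standard, and we use the notation of §4.3.

By (10), $C_0^j=L\backslash\bigoplus_{(S,w)}\mathcal B_w$, where $w\in W_0$ and $S\le E_w$ is a link with $|S\cap L|=p^j$. Write $C_0^j=C'\oplus C''$, where $C'$ collects the pairs with $S=E_w$ and $C''$ those with $S<E_w$.

The map $\eta$ forgets $S$, and each $E_w$ with $w\in W_0$ is itself a $p$-link. Therefore
$$\Phi^j=L\Big\backslash\bigoplus_{w\in W_0,\ |L_w|\ge p^j}\mathcal B_w.$$
The terms with $|L_w|=p^j$ form a $\bar T$-stable complement to $\Phi^{j+1}$ in $\Phi^j$. The map $\eta$ sends $C'$ isomorphically onto this complement. By Lemma 2.1(c) it sends $C''$ into $\Phi^{j+1}$. So the inclusion splits, and $\ker\eta^j=C''$.

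Now fix $S$. By (8),
$$L_S\backslash\bigl(M(S)\otimes N(S)\bigr)=\bigoplus_{w\in[L_S\backslash W^S]}\mathcal B_w.$$
Since $L_w$ acts trivially on $\mathcal B_w$, for $x\in\mathcal B_w$ we have
$$\nu_Sx=[L_S\cap L_w:S\cap L]\sum_{l\in L_S/(L_S\cap L_w)}lx.$$
The terms $lx$ lie in distinct components $\mathcal B_{lw}$, and different $L_S$-orbits involve different components. By Lemma 2.1(c), the index in front equals $[N_{E_w}(S):S]$. This is $1$ if $S=E_w$. It is divisible by $p$ if $S<E_w$, because $E_w$ is a $p$-group.

So $\nu_S$ is injective on the sum of the components with $E_w=S$ and zero on the others. Inducing to $\bar T$ gives $\ker\nu^j=C''$. ∎

## 6. Application to block equivalences

In this section $F$ is algebraically closed. For an $FG$-module $M$ and a Brauer pair $(P,e)$, write $M(P,e)$ for the $FN_G(P,e)$-module $eM(P)$.

Let $\gamma$ be a $p$-permutation equivalence between blocks $A$ of $FG$ and $B$ of $FH$. Thus $\gamma$ is a virtual $p$-permutation $(A,B)$-bimodule with twisted diagonal vertices, and its dual is its inverse. A Brauer pair $\mathfrak b$ of $G\times H$ is a *$\gamma$-Brauer pair* if $\gamma(\mathfrak b)\ne0$. Fix one,
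$$\mathfrak b=(\Delta(P,\phi,Q),\,e\otimes f^*),\qquad\Delta(P,\phi,Q)=\{(\phi(y),y):y\in Q\},$$
where $f^*$ is the image of $f$ under $h\mapsto h^{-1}$. Put $I=N_G(P,e)$, $J=N_H(Q,f)$ and $R=N_{G\times H}(\mathfrak b)$.

**Theorem D.**

(a) *For every $FH$-module $N$, in the split Grothendieck group of $FI$-modules,*
$$(\gamma\otimes_{FH}N)(P,e)=\gamma(\mathfrak b)\ \hat\otimes_{R,J}\ N(Q,f).$$

(b) *Suppose that $\gamma=\sum_i(-1)^i[\mathcal C_i]$ for a splendid Rickard equivalence $\mathcal C$ between $A$ and $B$, in the sense of [BrM]. Then for every bounded complex $N$ of $FH$-modules there is a homotopy equivalence of complexes of $FI$-modules, natural in $N$,*
$$\mathcal C(\mathfrak b)\ \hat\otimes_{R,J}\ N(Q,f)\longrightarrow(\mathcal C\otimes_{FH}N)(P,e).$$

For $p$-permutation modules $N$, part (a) is [BM, Theorem 6.6]. Related diagrams for complexes of $p$-permutation modules appear in [DS]. The new point is that $N$ is arbitrary. We use the following known results.

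* **(F1)** [BP, Theorems 10.11 and 11.2]. The maximal $\gamma$-Brauer pairs form one $G\times H$-conjugacy class. Each has the form $(\Delta(D,\psi,D'),e_D\otimes f_{D'}^*)$, where $(D,e_D)$ and $(D',f_{D'})$ are maximal Brauer pairs of $A$ and $B$, and $\psi:D'\to D$ is an isomorphism of the associated fusion systems.
* **(F2)** [BP, Proposition 11.1]. The projections of $R$ to $G$ and $H$ are $I$ and $J$.
* **(F3)** [BrM, §5 and Theorems 1.1 and 1.3]. The complex $\mathcal C$ is the direct sum of a contractible complex and an indecomposable splendid Rickard equivalence, and every Brauer pair at which a term of the latter is nonzero is a $\gamma$-Brauer pair. Consequently $\mathcal C(\mathfrak c)$ is contractible over $FN_{G\times H}(\mathfrak c)$ whenever $\gamma(\mathfrak c)=0$.

*Proof.* Take $K=1$, $X=G\times H$, $Y=H$ and $Z=P$. Then $L=H$, and every subgroup of $E=P\times H$ is closed.

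Let $M$ be a $p$-permutation bimodule with twisted diagonal vertices, and let $N$ be any module. This pair is admissible. Every $p$-link $S$ with $M(S)\ne0$ has the form $\Delta^\omega=\{(x,\omega x):x\in P\}$ for an injective homomorphism $\omega:P\to H$. So $C_n=0$ for $n\ge1$, and Theorem B gives a natural isomorphism
$$(M\otimes_{FH}N)(P)\cong H\Big\backslash\bigoplus_\omega M(\Delta^\omega)\otimes_FN(\omega P).$$

Multiply by $e$, and decompose both tensor factors by the block idempotents of $FC_H(\omega P)$. The terms $eM(\Delta^\omega)f'\otimes f''N(\omega P)$ with $f'\ne f''$ vanish already in the $C_H(\omega P)$-coinvariants. The remaining terms are indexed by pairs $\xi=(\omega,f')$, which are permuted by $I\times H$.

Put $\mathfrak b_\xi=(\Delta^\omega,e\otimes f'^*)$. The stabilizer of $\xi$ is $R_\xi=N_{G\times H}(\mathfrak b_\xi)$, and $R_\xi\cap H=C_H(\omega P)$. Let $I_\xi$ be the projection of $R_\xi$ to $G$. Then (3) gives a natural isomorphism
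$$(M\otimes_{FH}N)(P,e)\cong\bigoplus_\xi\operatorname{Ind}_{I_\xi}^I\Bigl(M(\mathfrak b_\xi)\otimes_{FC_H(\omega P)}f'N(\omega P)\Bigr),\tag{11}$$
with $\xi$ taken up to $I\times H$-conjugacy. By (F2), the term for $\xi_0=(\phi^{-1},f)$ is $M(\mathfrak b)\hat\otimes_{R,J}N(Q,f)$.

We claim that $\gamma(\mathfrak b_\xi)\ne0$ only if $\xi$ is conjugate to $\xi_0$. The argument follows the proof of [BM, Theorem 6.6]. Choose a maximal $\gamma$-Brauer pair containing $\mathfrak b$, so that $\psi$ extends $\phi$. If $\gamma(\mathfrak b_\xi)\ne0$, then by (F1) some conjugate ${}^{(g,h)}\mathfrak b_\xi$ is a subpair
$$(\Delta(P_1,\psi,Q_1),\,e_1\otimes f_1^*)$$
of this maximal pair. Here $(P_1,e_1)\le(D,e_D)$ and $(Q_1,f_1)\le(D',f_{D'})$.

Since ${}^g(P,e)=(P_1,e_1)$, the conjugation map $c_g:P\to P_1$ lies in the fusion system of $A$. By (F1) there is $h_1\in H$ with ${}^{h_1}(Q,f)=(Q_1,f_1)$ and $\psi c_{h_1}=c_g\phi$ on $Q$. Thus ${}^{(g,h_1)}\mathfrak b={}^{(g,h)}\mathfrak b_\xi$. So $\mathfrak b_\xi={}^{(1,h^{-1}h_1)}\mathfrak b$, which proves the claim.

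For fixed $N$, the $\xi$-term of (11) is an additive functor of the $FR_\xi$-module $M(\mathfrak b_\xi)$. Extending (11) linearly to $\gamma$ and using the claim proves (a). By naturality, (11) also holds for bounded complexes. For $M=\mathcal C$, the claim and (F3) show that every term other than the one for $\xi_0$ is contractible. This proves (b). ∎

## 7. Sharpness

### 7.1 When formula (1) survives unchanged

The map in (1) is defined for all $U$ and $V$. Each $w=(u,v)\in W_0$ gives a group extension
$$1\to k(X_u,Y_v)\to E_w\to Z\to1.\tag{12}$$

**Proposition 7.1.** *The map in (1) is surjective if and only if all the extensions (12) split. It is bijective if each of them has exactly one conjugacy class of complements. This condition is also necessary if $Z\cap(G\times1)=1$ or $Z\cap(1\times K)=1$.*

*Proof.* Put $D^\Omega=L\backslash\{(S,w):S\in\Omega,\ w\in W^S\}$. We always have $L_S\le k(\tilde X(S),\tilde Y(S))$. So by (3), $D^\Omega$ maps onto the left side of (1), compatibly with the maps to $L\backslash W_0$. The fibre of $D^\Omega$ over $Lw$ is the set of $L_w$-classes of complements in (12). These are also the $E_w$-classes, since $E_w=L_wS$ for a complement $S$. This proves the first two statements.

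Suppose that $Z\cap(G\times1)=1$, and let $S\in\Omega$. If $(h,1)\in\beta S$, then $(g,h,1)\in S$ for some $g$. Hence $g=1$, and so $h\in S\cap L=1$. Thus $k(\alpha S,\beta S)=1$, and $S$ is closed by Lemma 2.1(a),(c). The other case is symmetric. By Lemma 2.1(b), $D^\Omega$ then equals the left side of (1), which proves the last statement. ∎

By the Schur–Zassenhaus theorem, (1) therefore holds unchanged whenever every $|k(X_u,Y_v)|$ is prime to $|Z|$.

### 7.2 The decompositions cannot be natural

Let $G=H=C_p$, $K=1$, $X=G\times H$, $Y=H$ and $Z=G$. The links are $E=G\times H$ and the $p$ complements to $H$. For one-point sets, the left side of (1) has $p$ points and the right side has one. So (1) fails, and likewise (2) fails for $M=N=F$. Theorem B gives instead the exact sequence $0\to F^p\to F^{p+1}\to F\to0$.

Consider the functor $\Theta(M)=(M\otimes_{FH}F)(G)$ on $p$-permutation $FE$-modules. These modules are the direct sums of modules $F[E/S]$. If $S$ is not a link, then $\Theta(F[E/S])=0$. If $S$ is a link, the augmentation induces an isomorphism $\Theta(F[E/S])\to\Theta(F)=F$. Hence a direct summand of $\Theta$ that vanishes on $F$ is zero, and $\Theta$ is indecomposable.

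The right side of Theorem C is a sum of $p+1$ nonzero functors, since $\Psi_S(F[E/S],F)\ne0$ for each link $S$. So the isomorphism in Theorem C cannot be chosen naturally.

For sets the obstruction occurs for all $X,Y,Z$. Every pair $(U,V)$ maps to the pair of one-point sets, on which $(U\hat\otimes V)^Z$ is a point. So a natural decomposition into a disjoint union, valid for all pairs, has only one nonempty piece.

### 7.3 Both admissibility conditions are needed

Let $p=2$ and $H=Q_8$, with centre $\langle z\rangle$. Let $\mathfrak a$ be the augmentation ideal of $FH$. The space $\mathfrak a^H$ is spanned by $\sum_{h\in H}h=\operatorname{tr}_{\langle z\rangle}^H(1+z)$, and $1+z\in\mathfrak a$. So $\mathfrak a(H)=0$.

In both examples below, $E\cong H$ is the only link, and $C_n=0$ for all $n\ge0$ because $\mathfrak a(H)=0$. Nevertheless $(M\hat\otimes N)(Z)\ne0$.

*The condition on $M$.* Take $G=K=H$, let $X=Y=Z$ be the diagonal subgroup, and put $M=\mathfrak a$ and $N=\mathfrak a^*$. Here $L=1$, so the condition on sources holds. Since $\dim\mathfrak a=7$ is odd, $M\hat\otimes N=\mathfrak a\otimes_F\mathfrak a^*$ has a trivial direct summand. Its Brauer quotient at $Z$ is therefore nonzero.

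*The condition on sources.* Take
$$Z=G=H/\langle z\rangle,\quad K=1,\quad X=\{(h\langle z\rangle,h):h\in H\},\quad Y=H,\quad M=F,\quad N=\mathfrak a.$$
Here $L=\langle z\rangle$ is the Frattini subgroup of $E\cong H$, so $E$ is the only link.

The module $M\hat\otimes N=\bar{\mathfrak a}=\mathfrak a/(1+z)\mathfrak a$ has dimension $4$, and its head $\mathfrak a/\mathfrak a^2$ has dimension $2$. So it has no nonzero free $FG$-summand, and $\operatorname{tr}_1^G\bar{\mathfrak a}=0$.

Each maximal subgroup of $H$ is a cyclic group $\langle c\rangle$ of order $4$. With $t=c-1$ we have $1+z=t^2$ and
$$\operatorname{Res}_{\langle c\rangle}\mathfrak a\cong F[t]/(t^4)\oplus F[t]/(t^3).$$
So $\bar{\mathfrak a}$ is free over each maximal subgroup of $G$. Every trace from such a subgroup is therefore a trace from $1$, and hence zero. We conclude that $\bar{\mathfrak a}(G)=\bar{\mathfrak a}^G\ne0$.
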